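\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ori}{\mathfrak{o}}
\newcommand{\Mo}{M^{\circ}}

\begin{document}
\title[Multiplicities on non-orientable surfaces]{Eigenvalue multiplicities on
non-orientable surfaces: twisted Moutard transformations, nodal domains and
nullity estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:introduction}
In dimensions three and higher the topology of a closed manifold puts no
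restriction on the multiplicities of its positive Laplace eigenvalues
\cite{CdV}. Surfaces behave differently. Let
\[
\lambda_0\leq\lambda_1\leq\lambda_2\leq\cdots
\]
be the eigenvalues of a Schr\"odinger operator $-\Delta+V$ on a closed connected
surface, and let $m_k$ be the multiplicity of $\lambda_k$. In 1976 Cheng
\cite{Cheng} discovered that $m_k$ is bounded in terms of $k$ and the genus
alone. A large eigenspace contains a function with a zero of high order, such a
zero forces many nodal domains, and their number is limited by Courant's theorem.
Besson \cite{Besson} and Nadirashvili \cite{Nad} refined this reasoning. For the
connected sum of $h$ projective planes Nadirashvili obtained
\begin{equation}\label{eq:Nad}
m_k\leq
\begin{cases}
2k+3&\text{if}\quad h=1\,,\\
2k+2h-1&\text{if}\quad h\geq2\,.
\end{cases}
\end{equation}
The coefficient of $k$ is two because raising the order of a zero takes two
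linear conditions and gains one nodal domain.

How far such estimates are from the truth is a long-standing question. On the
sphere the additive constant was lowered in \cite{HHN}, see also \cite{BH}.
Recently Chen, Long and Zhang \cite{CLZ} found the sharp bound for
Schr\"odinger operators on the sphere, which in our numbering is $m_k\leq k+1$
for $k\geq 2$. Less is known about non-orientable surfaces. The round projective
plane shows that \eqref{eq:Nad} is sharp for $h=k=1$. S\'evennec \cite{Sev}
proved $m_1\leq h+3$ for $h\geq3$. On the projective plane, Nadirashvili and
Penskoi \cite{NP} proved $m_2\leq6$ for the Laplacian, and together with
Berdnikov \cite{BNP} they lowered the additive constant for all even $k$. To our
knowledge, the leading term $2k$ has not been improved on any closed
non-orientable surface.

In this paper we show that \eqref{eq:Nad} is never asymptotically sharp. For
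every smooth metric and every smooth real potential on the connected sum of
$h\geq1$ projective planes we prove
\begin{equation}\label{eq:intro}
m_k\leq 3\left\lceil\tfrac{k}{2}\right\rceil+5h\,.
\end{equation}
The estimate also holds for operators on sections of an arbitrary real line
bundle. We do not determine the exact maximal multiplicity, and we do not claim
that the coefficient $\tfrac32$ is optimal.

To see the role of orientability, recall the mechanism of \cite{CLZ}. Two
eigenfunctions $u,v$ with the same eigenvalue on the sphere have a \emph{stream
function} $\psi$, defined by
\[
d\psi=v*du-u*dv\,,\qquad\min\psi=0\,.
\]
The potentials
\[
V_s=V-2\Delta\log(1+s\psi)\,,\qquad s\geq0\,,
\]
are double Moutard transforms \cite{TT} of $V$. Along this family the eigenvalue
keeps its multiplicity, and hence its position in the spectrum. For large $s$ a
deep well forms at each global minimum of $\psi$, and each well accounts for a
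smaller eigenvalue. On a non-orientable surface, however, the Hodge star changes
sign along one-sided loops. So does the stream function of two eigenfunctions,
and $V_s$ is not defined.

We therefore take only $u$ from the eigenspace. For $v$ we use a solution with
values in the orientation bundle, so that the two signs cancel. In general such
a solution has a logarithmic pole. This setting is described in
Section~\ref{sec:Moutard}. Because of the pole, and because of periods, the
transformation no longer identifies the eigenspaces. In
Section~\ref{sec:deformation} we repair this by adding at most $h$ variables to
the quadratic form of the operator.

A second difficulty remains. The topological argument of \cite{CLZ} rotates $u$
into $v$, which is impossible when they are sections of different bundles. In
Section~\ref{sec:estimate} we instead use each well twice. A convexity argument
shows that, for an eigenvalue of multiplicity $m$, some stream function has at
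least about $m/3$ global minima. At a non-degenerate minimum three linear
conditions make a transformed eigenfunction vanish to second order in the limit
$s\to\infty$. This zero produces a nodal domain. The test functions coming from
the nodal domains can be made orthogonal to those in the wells, so three
conditions yield two smaller eigenvalues. In Section~\ref{sec:applications} we
deduce \eqref{eq:intro}, together with an estimate for the nullity of a
non-orientable minimal surface in terms of its Morse index.

\section{Twisted Moutard transformations}\label{sec:Moutard}
\subsection{Preliminaries}
Throughout, $M$ is a closed, connected, non-orientable Riemannian surface of
Euler characteristic $2-h$. All data are real, and smooth unless stated
otherwise. Real line bundles carry their flat euclidean structure, with
transition functions $\pm1$. Functions and forms with values in the orientation
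bundle $\ori$ are called \emph{twisted}. The Hodge star, given in an oriented
conformal coordinate $z=x+iy$ by $*dx=dy$, exchanges ordinary and twisted
$1$-forms. In local calculations we trivialize all line bundles. For $q\in M$ we
have
\begin{equation}\label{eq:Betti}
\dim H^1(M)=\dim H^1(M;\ori)=h-1\,,\qquad \dim H^1(M\setminus\{q\})=h\,.
\end{equation}
A locally constant twisted function on $M$, or on $M\setminus\{q\}$, is zero.

We fix a real line bundle $L$ and a potential $V$, and consider the quadratic form
\[
Q(f)=\int_M|df|^2+Vf^2
\]
on the Sobolev space $W^{1,2}(L)$. The \emph{index} of a quadratic form is the
maximal dimension of a subspace on which it is negative definite, and the
\emph{nullity} is the dimension of its kernel. We put
\[
E=\ker Q\,,\qquad m=\dim E\,,\qquad p=\ind Q\,.
\]

A \emph{solution} for the potential $V$ is a local section $f$ of $L$, or of
$L\otimes\ori$, with $\Delta f=Vf$. For two solutions the $1$-form
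\[
\omega(f_1,f_2):=f_1*df_2-f_2*df_1
\]
is closed. It is twisted if both are sections of $L$, and ordinary if one is a
section of $L$ and the other of $L\otimes\ori$. Let $v$ be a non-trivial solution
in $L\otimes\ori$ and $w$ a solution in $L$ over a connected open set. Unique
continuation gives
\begin{equation}\label{eq:proportional}
\omega(v,w)=0\quad\Longrightarrow\quad w=cv\,,
\end{equation}
where $c$ is a locally constant twisted function.

\subsection{Zeros of solutions}
Our transformations will produce potentials with mild singularities. These do
not affect the usual picture of the nodal set.
\begin{lemma}\label{lem:zeros}
Let $f\not\equiv0$ be a bounded solution on a punctured disk about $z=0$, for a
potential which is $O(|z|^{-1})$. Then $f$ extends continuously to $0$, satisfies
$df=O(|z|^{-2/3})$, and is a weak solution of class $W^{1,2}$ across $0$. If
$f(0)=0$, there are $l\geq1$ and a complex number $a\neq0$ with
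\[
f=\Re(az^l)+o(|z|^l)\,,\qquad df=d\Re(az^l)+o(|z|^{l-1})\,.
\]
In this case the zero set near $0$ consists of $2l$ arcs ending at $0$.
\end{lemma}
\begin{proof}
The function $F(\zeta)=f(\zeta^3)$ is a bounded solution of a euclidean
Schr\"odinger equation whose potential is $O(|\zeta|)$, and hence continuous. The
singularity is therefore removable and $F$ is $C^1$, which gives the first
assertions. If $F(0)=0$, the theorem of Hartman and Wintner \cite{HW} says that
$\partial F/\partial\zeta=c\,\zeta^{N-1}+o(|\zeta|^{N-1})$ for some $N\geq1$ and
$c\neq0$. Since $F$ is invariant under cube roots of unity, we have $N=3l$. The
expansions follow, and they show that $f$ has exactly $2l$ zeros, all simple, on
each small circle about $0$.
\end{proof}
Conversely, such a potential lies in $L^{3/2}$, so that weak solutions of class
$W^{1,2}$ are bounded near $0$ by elliptic regularity.

\subsection{The local transformation}
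The following formulas for the twice iterated Moutard transformation are
classical, see \cite{TT,CLZ}. We include the short calculation.
\begin{lemma}\label{lem:Moutard}
Let $u,v,w$ be local solutions for $V$, and let $\tau>0$, $\phi$ and $\theta$ satisfy
\[
d\tau=\omega(v,u)\,,\qquad d\phi=\omega(v,w)\,,\qquad d\theta=\omega(w,u)\,.
\]
Then
\[
\tilde u=\frac u\tau\,,\qquad\tilde v=\frac v\tau\,,\qquad
\tilde w=w-\frac{u\phi+v\theta}{\tau}
\]
are solutions for $\tilde V=V-2\Delta\log\tau$, and
\begin{equation}\label{eq:new_streams}
\omega(\tilde v,\tilde w)=d(\phi/\tau)\,,\qquad
\omega(\tilde v,-\tilde u)=d(1/\tau)\,.
\end{equation}
\end{lemma}
\begin{proof}
Put $W=w\tau-u\phi-v\theta$. Since $u\,d\phi+v\,d\theta=w\,d\tau$, we have
\begin{equation}\label{eq:dW}
dW=\tau\,dw-\phi\,du-\theta\,dv\,.
\end{equation}
Write $\{f_1,f_2\}=\langle*df_1,df_2\rangle$, which is skew symmetric, and let
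\[
J=\{u,v\}\,,\qquad D=u\{v,w\}+v\{w,u\}+w\{u,v\}\,.
\]
From the definitions and \eqref{eq:dW} we obtain
\[
\Delta\tau=2J\,,\qquad\langle d\tau,dW\rangle=JW-\tau D\,,\qquad\Delta W=VW-2D\,.
\]
The terms containing $D$ cancel in $\Delta(W/\tau)$, and there remains
\[
\Delta\tilde w=\Big(V-\frac{4J}{\tau}+\frac{2|d\tau|^2}{\tau^2}\Big)\tilde w
=\tilde V\tilde w\,.
\]
Again by \eqref{eq:dW},
\[
\omega(\tilde v,\tilde w)=\tau^{-2}\omega(v,W)=\tau^{-2}(\tau\,d\phi-\phi\,d\tau)\,.
\]
The statements about $\tilde u$ and $\tilde v$ are the special case where $w=0$
and $\phi,\theta$ are constant.
\end{proof}
By \eqref{eq:new_streams}, the transformation of $\tilde V$ with the data
$-\tilde u,\tilde v,1/\tau$ leads back to $V$ and $v$.

\subsection{Stream functions}\label{subsec:stream}
We now choose, once and for all, a solution $v$ in $L\otimes\ori$. If $-\Delta+V$
has a kernel on sections of $L\otimes\ori$, let $v$ be a non-zero element of it
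and put $\Mo=M$. Otherwise we pick a point $q\in M$, put $\Mo=M\setminus\{q\}$,
and let $v$ be the Green's function with pole $q$, scaled so that $v-\log|z|$ is
$C^1$ in a conformal coordinate centered at $q$. Both cases will be treated
together. In the first case all statements and conditions at $q$ are to be
omitted.

By \eqref{eq:Betti} the space
\[
U=\{u\in E\,;\,\omega(v,u)\ \text{is exact on}\ \Mo\}
\]
has dimension
\begin{equation}\label{eq:n}
n\geq m-h\,.
\end{equation}
\begin{definition}
A \emph{stream function} of $u\in U$ is a function $\psi\colon\Mo\to\R$ with
$d\psi=\omega(v,u)$.
\end{definition}
\begin{lemma}\label{lem:stream}
Let $\psi$ be a stream function of $u\in U\setminus\{0\}$. Then $u$ and $v$ are
linearly independent on every disk, so that $\psi$ is not constant. Moreover,
$u(q)=0$, and near $q$
\begin{equation}\label{eq:psi_at_q}
d\psi=O(|\log|z||)\,,\qquad\Delta\psi=O(|z|^{-1})\,.
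\end{equation}
The function $\psi$ extends continuously to $q$ and has no local minimum there.
\end{lemma}
\begin{proof}
If $u$ and $v$ were dependent on a disk, then by unique continuation $u=cv$ on
$\Mo$ with $c$ locally constant and twisted, which forces $u=0$. The integral of
$\omega(v,u)$ over a small circle about $q$ tends to $-2\pi u(q)$. Thus $u(q)=0$,
and \eqref{eq:psi_at_q} follows from $d\psi=\omega(v,u)$ and
$\Delta\psi=2\{u,v\}$. In particular $\psi$ is continuous at $q$. If $\Re(az^l)$
is the leading term of $u$ and $z=\rho e^{i\vartheta}$, then
\[
\partial_\rho\psi=\rho^{-1}(u\,\partial_\vartheta v-v\,\partial_\vartheta u)
=l\rho^{l-1}\log\rho\,\Im(ae^{il\vartheta})+O(\rho^{l-1})\,.
\]
Along a suitable ray this is negative for all small $\rho$.
\end{proof}

\section{Deformation of the potential}\label{sec:deformation}
On the sphere Lemma~\ref{lem:Moutard} identifies the kernels of the two
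operators. In our situation $\phi$ and $\theta$ may have periods, and $\tilde w$
may have a pole. We therefore replace $Q$ by a form whose kernel is preserved
exactly.

\subsection{The extended quadratic form}
In this subsection $V$ and $v$ stand for any pair of the following kind, since we
have to include the transformed data.
\begin{definition}\label{def:admissible}
A potential $V$ on $\Mo$ and a non-trivial solution $v$ in $L\otimes\ori$ over
$\Mo$ form an \emph{admissible pair} if, near $q$,
\[
V=O(|z|^{-1})\,,\qquad dv=\kappa\,d\log|z|+o(|z|^{-1})
\]
with a constant $\kappa\neq0$. We denote by $\Phi(V,v)$ the space of functions
$\phi\colon\Mo\to\R$ such that
\begin{enumerate}
\item near each point of $\Mo$ there is a solution $w$ in $L$ with
$d\phi=\omega(v,w)$, and
\item on a punctured disk about $q$ there is such a $w$ which tends to zero at $q$.
\end{enumerate}
\end{definition}
Fix a space $\mathcal H$ of closed, compactly supported, twisted $1$-forms on
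$\Mo$ which maps isomorphically onto $H^1_c(\Mo;\ori)$. By Poincar\'e duality
$\dim\mathcal H\leq h$, and a closed $1$-form $\alpha$ on $\Mo$ is exact if and
only if $\int\eta\wedge\alpha=0$ for all $\eta\in\mathcal H$. On
$W^{1,2}(L)\oplus\mathcal H$ we define the \emph{extended form} of an admissible
pair by
\begin{equation}\label{eq:extended}
\hat Q(f,\eta)=Q(f)+2\int_M\langle\eta,v\,df-f\,dv\rangle+\int_Mv^2|\eta|^2\,.
\end{equation}
Formally this is $Q(f+\beta v)$, where $\beta$ is a multivalued primitive of
$\eta$. One of the added directions is a point interaction at $q$, as in
\cite{pseudo}, and the others allow for monodromy.
\begin{lemma}\label{lem:kernel}
For an admissible pair we have $\nul\hat Q=\dim\Phi(V,v)-1$.
\end{lemma}
\begin{proof}
Let $\eta=d\beta$ on a disk in $\Mo$ and let $f'$ be supported in this disk.
Since $v$ is a solution,
\[
Q(\beta v,f')=\int_M\langle\eta,v\,df'-f'dv\rangle\,.
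\]
Thus $(f,\eta)$ is $\hat Q$-orthogonal to $W^{1,2}(L)$ if and only if the local
sections $w=f+\beta v$ are solutions and $f$ is a weak solution across $q$. In
this case
\[
\alpha=\omega(v,f)+v^2*\eta=\omega(v,w)
\]
is a closed $1$-form on $\Mo$, and the $\hat Q$-product of $(f,\eta)$ with
$(0,\eta')$ is $\int\eta'\wedge\alpha$. Hence $(f,\eta)$ lies in the kernel if
and only if, in addition, $\alpha=d\phi$ is exact. By Lemma~\ref{lem:zeros} the
period of $\alpha$ around $q$ is $-2\pi\kappa f(q)$, so that exactness implies
$f(q)=0$. We have obtained a linear map
\[
\ker\hat Q\to\Phi(V,v)/\R\,,\qquad(f,\eta)\mapsto\phi\,.
\]

Assume that $\alpha=0$. By \eqref{eq:proportional} we then have $f=\gamma v$ for
a twisted function $\gamma$ on $\Mo$ with $d\gamma=-\eta$. Near $q$ the function
$\gamma$ is constant, $f$ is bounded and $v$ is not. So $\gamma$ has compact
support, and the choice of $\mathcal H$ gives $\eta=0$. Therefore $\gamma=0$, and
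our map is injective.

Given $\phi\in\Phi(V,v)$, cover $M$ by finitely many disks with solutions $w_i$
as in Definition~\ref{def:admissible}, such that only the disk about $q$ contains
$q$ in its closure. On overlaps $w_i-w_j=c_{ij}v$ with $c_{ij}$ locally constant.
With a subordinate partition of unity $\chi_j$ we put
\[
f=\sum_j\chi_jw_j\,,\qquad\beta_i=\sum_j\chi_jc_{ij}\,.
\]
Then $w_i=f+\beta_iv$, and the forms $d\beta_i$ define a closed twisted form
$\eta$ which vanishes near $q$. Replacing $(f,\eta)$ by
$(f+\gamma v,\eta-d\gamma)$ for a suitable compactly supported twisted function
$\gamma$, we achieve $\eta\in\mathcal H$. By Lemma~\ref{lem:zeros} and the
description of the kernel above, $(f,\eta)$ lies in $\ker\hat Q$ and maps to
$\phi$.
\end{proof}

\subsection{The index along the deformation}
We return to the smooth potential $V$ and the solution $v$ of
Section~\ref{subsec:stream}. Let $\psi$ be the stream function of
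$u\in U\setminus\{0\}$ with $\min\psi=0$. For $s\geq0$ we apply
Lemma~\ref{lem:Moutard} to $su$, $v$ and $\tau=1+s\psi$, and obtain
\begin{equation}\label{eq:deformation}
V_s=V-2\Delta\log(1+s\psi)\,,\qquad v_s=\frac{v}{1+s\psi}\,.
\end{equation}
By \eqref{eq:psi_at_q} these pairs are admissible. We denote the corresponding
forms by $Q_s$ and $\hat Q_s$.
\begin{theorem}\label{thm:deformation}
For all $s\geq0$ we have $\ind Q_s\leq p+h$.
\end{theorem}
\begin{proof}
We first show that $\phi\mapsto\phi/\tau$ maps $\Phi(V,v)$ to $\Phi(V_s,v_s)$.
Near points of $\Mo$ this follows from \eqref{eq:new_streams}. Near $q$ let
$d\phi=\omega(v,w)$ with $w$ tending to zero. By Lemma~\ref{lem:zeros} both $w$
and $u$ are $O(|z|)$ and have bounded derivatives. Hence $\phi$ is bounded, and
the closed form $\omega(w,su)$ is $O(|z|)$, so that it has a primitive
$\theta=O(|z|^2)$. It follows that the transformed solution $\tilde w$ tends to
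zero at $q$, as required.

The same argument applies to the inverse transformation, since $su/\tau$ also
tends to zero at $q$. The two spaces are therefore isomorphic, and by
Lemma~\ref{lem:kernel} the nullity of $\hat Q_s$ does not depend on $s$.

By \eqref{eq:psi_at_q} and dominated convergence, $V_s\in L^{3/2}$ depends
continuously on $s$. The embedding of $W^{1,2}$ into $L^6$ is compact, and
$\mathcal H$ is a finite dimensional space of forms supported away from $q$.
Thus $\hat Q_s$ is represented by a norm continuous family of self-adjoint
compact perturbations of the identity. For such a family the index is lower
semicontinuous, and the sum of index and nullity is upper semicontinuous. Since
the nullity is constant, so is the index. Finally, $Q_s$ is the restriction of
$\hat Q_s$ to a subspace of codimension at most $h$, whence
\[
\ind Q_s\leq\ind\hat Q_s=\ind\hat Q_0\leq p+h\,.\qedhere
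\]
\end{proof}

\section{The multiplicity estimate}\label{sec:estimate}
We can now state the main result.
\begin{theorem}\label{thm:main}
Let $M$ be a closed, connected, non-orientable Riemannian surface of Euler
characteristic $2-h$, let $L$ be a real line bundle over $M$, and let $V$ be a
smooth real potential. If $-\Delta+V$ on sections of $L$ has index $p$ and
nullity $m$, then
\[
m\leq3\left\lceil\tfrac p2\right\rceil+5h\,.
\]
\end{theorem}
For the proof we may assume $m\geq2h+1$, and we put
\begin{equation}\label{eq:r}
r=\left\lfloor\tfrac13(m-2h-1)\right\rfloor\,.
\end{equation}
In view of Theorem~\ref{thm:deformation}, our task is to choose $u$ so that $Q_s$
has about $2r$ negative directions for large $s$. We first find a stream function
with at least $r$ global minima and describe the wells at these points. Then we
construct a solution for the limiting potential with prescribed behavior at $r$
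of the minima. Finally we turn its nodal domains into further negative
directions.

\subsection{Minima of stream functions}
The next lemma is local, and is due to Chen, Long and Zhang \cite{CLZ}. We give
the proof for completeness.
\begin{lemma}\label{lem:wells}
Let $\psi$ be the stream function of $u\in U\setminus\{0\}$ with $\min\psi=0$,
and let $\psi(y)=0$.
\begin{enumerate}
\item There are an integer $d=d_y\geq1$ and a conformal coordinate $z$ centered
at $y$ with
\[
\psi=|z|^{2d}+O(|z|^{2d+1})\,,\qquad u,v=O(|z|^d)\,.
\]
In particular, $\psi$ has only finitely many global minima.
\item Given a neighborhood of $y$, for all large $s$ there is a
$(2d-1)$-dimensional space of sections supported in it on which $Q_s$ is negative
definite.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:stream} we have $y\in\Mo$, and $u,v$ span a $2$-dimensional
space near $y$. Choose a basis whose leading Taylor terms $P_1,P_2$ are linearly
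independent. These are homogeneous harmonic polynomials, of degrees $d\leq e$
say. Integrating $d\psi$ along rays, we see that $\psi$ vanishes to order at
least $d+e$, and that its term of degree $d+e$ is a non-zero multiple of
\[
P_1\,\partial_\vartheta P_2-P_2\,\partial_\vartheta P_1\,.
\]
This Wronskian does not vanish identically. If $d<e$, it has mean value zero on
circles and thus changes sign, contradicting $\psi\geq0$. Hence $d=e\geq1$, and
the Wronskian is a multiple of $|z|^{2d}$. Scaling $z$ gives (1).

Now put $z=s^{-1/(2d)}e^{t+i\vartheta}$. As $s\to\infty$, the function $1+s\psi$
converges to $1+e^{2dt}$ with all derivatives on compact subsets of the cylinder.
By conformal invariance of the Dirichlet integral, $Q_s(f)$ converges, for each
fixed compactly supported $f(t,\vartheta)$, to
\[
\iint f_t^2+f_\vartheta^2-2d^2\sech^2(td)f^2\,.
\]
The function $\sech(td)$ is an eigenfunction of $-\partial_t^2-2d^2\sech^2(td)$
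with eigenvalue $-d^2$. The limiting form is therefore negative definite on the
products of $\sech(td)$ with trigonometric polynomials of degree less than $d$.
It remains so after these functions are cut off at large $|t|$, which proves (2).
\end{proof}
\begin{lemma}\label{lem:convex}
There is $u\in U\setminus\{0\}$ whose stream functions have at least $n/3$ global
minima.
\end{lemma}
\begin{proof}
Let $\psi_u$ be the stream function of $u$ vanishing at a fixed base point. The
map
\[
\Psi\colon M\to U^*\,,\qquad\Psi(x)(u)=\psi_u(x)\,,
\]
is continuous, and smooth on $\Mo$. By Lemma~\ref{lem:stream} its image lies in
no affine hyperplane. The convex hull of the image is thus a compact convex body,
whose boundary has Hausdorff dimension $n-1$. Each boundary point minimizes some
linear form $u\neq0$ on this body. It is then a convex combination of points
$\Psi(y)$, where the $y\in\Mo$ are global minima of $\psi_u$. If there were never
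more than $R$ such minima, the boundary would lie in a smooth image of
$(\Mo)^R\times\R^{R-1}$. This requires $3R-1\geq n-1$.
\end{proof}
From now on we fix such a $u$ and its stream function $\psi$ with $\min\psi=0$.
Let $Y=\psi^{-1}(0)$ and $M'=\Mo\setminus Y$. By \eqref{eq:n} and \eqref{eq:r} we
can choose a subset $T\subset Y$ with exactly $r$ elements.

\subsection{The limiting solution}
On compact subsets of $M'$ the potentials $V_s$ converge smoothly to
\[
V_\infty=V-2\Delta\log\psi\,.
\]
Since $\log|z|$ is harmonic, Lemma~\ref{lem:wells} shows that
$V_\infty=O(|z|^{-1})$ at the points of $Y$. The same holds at $q$ by
\eqref{eq:psi_at_q}.

Consider the triples $(w,\phi,\theta)$ consisting of $w\in U$, a stream function
$\phi$ of $w$, and a twisted function $\theta$ on $M$ with
\[
d\theta=\omega(w,u)\,,\qquad\theta(q)=0\,.
\]
The pairs $(w,\phi)$ form a space of dimension $n+1$. By \eqref{eq:Betti}, the
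existence of $\theta$ imposes at most $h$ linear conditions, and $\theta$ is then
unique. We add the $3r$ conditions
\begin{equation}\label{eq:conditions}
w(y)=\phi(y)=\theta(y)=0\qquad\text{for}\quad y\in T\,.
\end{equation}
Since $n+1-h-3r\geq2$, we can fix a triple satisfying all of these which is not a
multiple of $(u,\psi,0)$. By Lemma~\ref{lem:Moutard},
\[
w_s=w-\frac{s(u\phi+v\theta)}{1+s\psi}
\]
is a solution for $V_s$ in $L$ over $\Mo$. It tends to zero at $q$, so that
Lemma~\ref{lem:zeros} gives
\begin{equation}\label{eq:w_s}
w_s\in\ker Q_s\,.
\end{equation}
On compact subsets of $M'$ the sections $w_s$ converge smoothly to
\[
w_\infty=W/\psi\,,\qquad W=w\psi-u\phi-v\theta\,,
\]
which is a solution for $V_\infty$ and also tends to zero at $q$. It is
non-trivial. Otherwise \eqref{eq:new_streams}, with $\tau=\psi$, would give
$\phi=c\psi$ for a constant $c$. Then $w=cu$ by Lemma~\ref{lem:stream}, and
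$\theta=0$, which we have excluded.
\begin{lemma}\label{lem:orders}
At each $y\in Y$ the solution $w_\infty$ has a non-zero leading term
$\Re(az^{l_y})$ with an integer $l_y\geq-d_y$. Its zero set near $y$ consists of
$2|l_y|$ arcs ending at $y$. If $y\in T$ then $l_y\geq0$, and if in addition
$d_y=1$ then $l_y\geq2$.
\end{lemma}
\begin{proof}
Write $d=d_y$. The section $W$ is smooth near $y$ and vanishes to order at least
$d$. If $W=O(|z|^{2d})$, then $w_\infty$ is bounded and Lemma~\ref{lem:zeros}
applies. Otherwise let $W_N$ be the leading Taylor term of $W$, where
$d\leq N<2d$, and put $l=N-2d$. We have
\[
w_\infty=W_N|z|^{-2d}+O(|z|^{l+1})\,,
\]
and this expansion may be differentiated. Since
$\Delta w_\infty=V_\infty w_\infty=O(|z|^{l-1})$, the first term, which is
homogeneous of degree $l$, is harmonic. Thus it equals $\Re(az^l)$, and
$w_\infty$ has exactly $2|l|$ zeros, all simple, on each small circle.

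Now let $y\in T$. From \eqref{eq:conditions} and $u,v=O(|z|^d)$ we get
$\phi,\theta=O(|z|^d)$. Hence $W=O(|z|^{2d})$ and $l_y\geq0$. If $d=1$, then
$2\{u,v\}=\Delta\psi\neq0$ at $y$, so that $du$ and $dv$ are independent there.
As $w(y)=0$, there are constants $c_1,c_2$ with
\[
w'=w-c_1u-c_2v=O(|z|^2)\,.
\]
The functions $\phi'=\phi-c_1\psi$ and $\theta'=\theta-c_2\psi$ vanish at $y$ and
have derivatives $\omega(v,w')$ and $\omega(w',u)$. They are therefore
$O(|z|^3)$, and
\[
W=w'\psi-u\phi'-v\theta'=O(|z|^4)\,.
\]
This means that $l_y\geq2$.
\end{proof}

\subsection{Nodal domains}
Let $Z\subset M$ be the closure of the zero set of $w_\infty$. By
Lemmas~\ref{lem:zeros} and \ref{lem:orders} it is a finite graph whose vertices
have valence at least two. A point $y\in Y$ with $l_y\neq0$ is a vertex of
valence $2|l_y|$. The Euler characteristic of $M$ is the sum of those of $Z$ and
of the components of $M\setminus Z$, and each component contributes at most one.
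The number $\nu$ of components therefore satisfies
\[
\nu\geq\chi(M)-\chi(Z)\geq2-h+\sum_{l_y\neq0}(|l_y|-1)\,.
\]
We call $y\in Y$ a \emph{pole} if $l_y<0$. Let $A$ be the space of locally
constant functions on $M\setminus Z$ which, at each pole $y$, take the same value
on all $2|l_y|$ adjacent sectors. A pole imposes at most $2|l_y|-1$ conditions,
so that
\begin{equation}\label{eq:dimA}
\dim A\geq2-h+\sum_{l_y>0}(l_y-1)-\sum_{l_y<0}|l_y|\,.
\end{equation}
The following version of Courant's argument keeps the nodal domains and the wells
apart.
\begin{lemma}\label{lem:Courant}
For all large $s$ we have
\[
\ind Q_s\geq\dim A-1+\sum_{y\in Y}(2d_y-1)\,.
\]
\end{lemma}
\begin{proof}
Let $b$ be a smooth function on $M$ and $\xi$ a smooth section of $L$, such that
$db$ and $\xi$ have compact support in $M'$. From \eqref{eq:w_s} we obtain
\[
Q_s(bw_s+\xi)=\int_Mw_s^2|db|^2+2\int_Mbw_s(-\Delta\xi+V_s\xi)+Q_s(\xi)\,.
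\]
All integrands on the right are supported in a fixed compact subset of $M'$. As
$s\to\infty$, the right hand side thus converges to the same expression with
$s=\infty$, which we denote by $P(b,\xi)$.

Choose a complement $A_0$ of the constants in $A$, with a euclidean norm. For
$a\in A_0$ put
\[
B(a,\xi)=\int_Maw_\infty(-\Delta\xi+V_\infty\xi)\,.
\]
If $B(a,\xi)=0$ for all $\xi$, then $aw_\infty$ is a distributional, and hence
smooth, solution on the connected surface $M'$. It agrees with a constant
multiple of $w_\infty$ on an open set. By unique continuation $a$ is constant,
that is, $a=0$. We can therefore choose a linear map $a\mapsto\xi_a$ with
$B(a,\xi_a)=-|a|^2$.

Next we smooth the functions $a$. Let $\chi$ be a cutoff function which equals
one near the poles and is supported in small disks about them, on which all
$a\in A$ are constant. Let $\gamma$ be a smooth function which is zero on $[0,1]$
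and one on $[2,\infty)$, and define
\[
a_\epsilon=a\,\big(\chi+(1-\chi)\,\gamma(|w_\infty|/\epsilon)\big)\,.
\]
Away from the poles $w_\infty$ is continuous on $M$. Hence, for small $\epsilon$,
the function $a_\epsilon$ extends smoothly to $M$ and is constant near $q$ and
near each point of $Y$. As $\epsilon\to0$, it converges to $a$ boundedly and
almost everywhere. The function $w_\infty^2|da_\epsilon|^2$ vanishes outside the
set where $0<|w_\infty|\leq2\epsilon$ and $\chi\neq1$. On this set it is at most
$C|a|^2(w_\infty^2+|dw_\infty|^2)$ with $C$ independent of $\epsilon$. By
Lemma~\ref{lem:zeros} this bound is integrable away from the poles, so that
$\int w_\infty^2|da_\epsilon|^2\to0$. Consequently
\[
\lim_{\epsilon\to0}P(a_\epsilon,\delta\xi_a)=-2\delta|a|^2+\delta^2Q_\infty(\xi_a)\,.
\]
We fix first $\delta>0$ and then $\epsilon>0$ so small that
$a\mapsto P(a_\epsilon,\delta\xi_a)$ is negative definite on $A_0$. For large
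$s$, the sections
\[
F_a=a_\epsilon w_s+\delta\xi_a\,,\qquad a\in A_0\,,
\]
then form a space of dimension $\dim A-1$ on which $Q_s$ is negative definite.

The points of $Y$ have disjoint neighborhoods, independent of $s$ and $a$, on
each of which $F_a$ is a constant multiple of $w_s$. By \eqref{eq:w_s}, the
sections $F_a$ are $Q_s$-orthogonal to all sections supported in these
neighborhoods. Adding the spaces given by Lemma~\ref{lem:wells}, we obtain an
orthogonal sum of negative definite subspaces of the asserted dimension.
\end{proof}

We now finish the proof of Theorem~\ref{thm:main}. Combining
Lemma~\ref{lem:Courant} with \eqref{eq:dimA}, we have for large $s$
\[
\ind Q_s\geq1-h+\sum_{y\in Y}e_y\,,\qquad
e_y=\begin{cases}
2d_y-1+l_y&\text{if}\quad l_y\leq0\,,\\
2d_y-2+l_y&\text{if}\quad l_y>0\,.
\end{cases}
\]
By Lemma~\ref{lem:orders} we always have $e_y\geq d_y-1\geq0$. For $y\in T$ we
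have either $d_y\geq2$ and $l_y\geq0$, or $d_y=1$ and $l_y\geq2$. In both cases
$e_y\geq2$. Together with Theorem~\ref{thm:deformation} this gives
\[
p+h\geq2r+1-h\,,
\]
and hence $r\leq\lceil p/2\rceil+h-1$. From \eqref{eq:r} we conclude
\[
m\leq3r+2h+3\leq3\left\lceil\tfrac p2\right\rceil+5h\,,
\]
which proves Theorem~\ref{thm:main}.

\section{Eigenvalue multiplicities and minimal surfaces}\label{sec:applications}
\subsection{Multiplicity bounds}
Let $\lambda_0\leq\lambda_1\leq\cdots$ be the eigenvalues of $-\Delta+V$. The
operator $-\Delta+V-\lambda_k$ has index at most $k$ and nullity $m_k$. Thus
Theorem~\ref{thm:main} gives the estimate announced in the introduction.
\begin{theorem}\label{thm:multiplicity}
Let $M$ be the connected sum of $h\geq1$ projective planes, with any smooth
metric and any smooth real potential $V$. Then the eigenvalue $\lambda_k$ of
$-\Delta+V$, acting on functions or on sections of a real line bundle, has
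multiplicity
\[
m_k\leq3\left\lceil\tfrac k2\right\rceil+5h\,.
\]
\end{theorem}
This is strictly smaller than \eqref{eq:Nad} for all $k\geq8$ on the projective
plane, and for all $k\geq6h+6$ if $h\geq2$. In particular, on each non-orientable
surface Nadirashvili's bound can be attained for only finitely many $k$, and the
same holds for any bound of the form $2k+C$.
\begin{remark}
The sharp result on the sphere \cite{CLZ} suggests that the optimal coefficient
of $k$ for Schr\"odinger operators on $M$ is one. Our argument does not prove
this, since the three conditions \eqref{eq:conditions} at a point guarantee only
two negative directions.
\end{remark}

\subsection{Nullity estimates}
The second variation of area of a minimal surface in a Riemannian $3$-manifold is
given by a Schr\"odinger operator, the Jacobi operator, on its normal line
bundle. For a non-orientable surface in an orientable manifold this bundle is
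$\ori$. Since Theorem~\ref{thm:main} allows any line bundle, it covers one-sided
and two-sided surfaces alike.
\begin{corollary}
Let $M$ be a closed, connected, non-orientable surface of Euler characteristic
$2-h$, minimally immersed in a Riemannian $3$-manifold. Then its nullity and its
Morse index satisfy
\[
\nul M\leq3\left\lceil\tfrac12\ind M\right\rceil+5h\,.
\]
\end{corollary}
No assumption on the curvature of the ambient manifold or on the area of $M$ is
needed.

\begin{thebibliography}{99}
\bibitem{BH} P.~B\'erard and B.~Helffer, \emph{Upper bounds on eigenvalue
multiplicities for spheres and plane domains revisited}, arXiv:2202.06587.

\bibitem{BNP} A.~S.~Berdnikov, N.~S.~Nadirashvili and A.~V.~Penskoi, \emph{Bounds
on multiplicities of Laplace--Beltrami operator eigenvalues on the real
projective plane}, arXiv:1612.04805.

\bibitem{Besson} G.~Besson, \emph{Sur la multiplicit\'e de la premi\`ere valeur
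propre des surfaces riemanniennes}, Ann. Inst. Fourier \textbf{30} (1980), no.~1,
109--128.

\bibitem{CLZ} Z.~Chen, C.-G.~Long and S.~Zhang, \emph{Sharp universal bound on
the multiplicity of Dirichlet, Neumann, and Robin eigenvalues on bounded plane
domains}, arXiv:2611.39408.

\bibitem{Cheng} S.~Y.~Cheng, \emph{Eigenfunctions and nodal sets}, Comment. Math.
Helv. \textbf{51} (1976), 43--55.

\bibitem{pseudo} Y.~Colin de Verdi\`ere, \emph{Pseudo-laplaciens I}, Ann. Inst.
Fourier \textbf{32} (1982), no.~3, 275--286.

\bibitem{CdV} Y.~Colin de Verdi\`ere, \emph{Construction de laplaciens dont une
partie finie du spectre est donn\'ee}, Ann. Sci. \'Ecole Norm. Sup. \textbf{20}
(1987), 599--615.

\bibitem{HW} P.~Hartman and A.~Wintner, \emph{On the local behavior of solutions
of non-parabolic partial differential equations}, Amer. J. Math. \textbf{75}
(1953), 449--476.

\bibitem{HHN} M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof and N.~Nadirashvili,
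\emph{On the multiplicity of eigenvalues of the Laplacian on surfaces}, Ann.
Global Anal. Geom. \textbf{17} (1999), 43--48.

\bibitem{Nad} N.~S.~Nadirashvili, \emph{Multiple eigenvalues of the Laplace
operator}, Math. USSR-Sb. \textbf{61} (1988), 225--238.

\bibitem{NP} N.~S.~Nadirashvili and A.~V.~Penskoi, \emph{An isoperimetric
inequality for the second non-zero eigenvalue of the Laplacian on the projective
plane}, arXiv:1608.07334.

\bibitem{Sev} B.~S\'evennec, \emph{Multiplicity of the second Schr\"odinger
eigenvalue on closed surfaces}, Math. Ann. \textbf{324} (2002), 195--211.

\bibitem{TT} I.~A.~Taimanov and S.~P.~Tsarev, \emph{Two-dimensional rational
solitons and their blowup via the Moutard transformation}, Theoret. and Math.
Phys. \textbf{157} (2008), 1525--1541.
\end{thebibliography}
\end{document}
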